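\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\m}{{\mathfrak m}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\seg}{seg}
\begin{document}

\begin{center}
\Large\bf The maximal multiplicity of a solution\\
of a system of equations in a given codimension
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{quote}\small
Let $\xi(a)$ be the largest multiplicity of the origin as a solution of
$f_1=\dots=f_M=0$ in $\C^M$, where $(f_1,\dots,f_M)$ is a general member
of a subvariety of codimension $a\leq M$ in the space of tuples of
polynomials. We prove that $\xi(a)=2^b+\xi(a-b^2-1)$, where
$b=[\sqrt a]$, for all sufficiently large $a$. This gives an explicit
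formula for $\xi(a)$ up to a bounded additive error. In particular,
$\xi(a)\sim 2^{[\sqrt a]}$, and $\xi(b^2)=2^b$ for large $b$. We also
prove that $\xi(a)=a+1$ if and only if $a\leq 24$.

Bibliography: 14 titles.
\end{quote}
\vspace{0.5cm}

{\bf Introduction}\vspace{0.3cm}

This paper is about the following question. Let ${\cal P}_{\leq d,M}$,
$d\geq 2$, be the space of complex polynomials of degree at most $d$ in
$z_1,\dots,z_M$ that vanish at the origin $o$. For
$f=(f_1,\dots,f_M)\in{\cal P}^M_{\leq d,M}$ the point $o$ solves the
system $f_1=\dots=f_M=0$ with multiplicity
$$
\mu(f)=\dim \OO_{o,\C^M}/(f_1,\dots,f_M)\leq\infty .
$$
How large can $\mu(f)$ be for a general member of a subvariety of
codimension $a$? In terms of the closed sets
$X_{d,M}(m)=\{f\mid\mu(f)\geq m\}$, one asks for the number
$$
\mu_{d,M}(a)=\sup\{m\mid \codim X_{d,M}(m)\leq a\}.
$$

Pukhlikov [1], motivated by birational rigidity, studied this number for
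$a\leq M$. For $d=2$ this is the whole range in which it is finite
[1, \S3]. His estimates for $M\gg0$ are
$$
2^{[\sqrt M]}\leq\mu_{d,M}(M)\leq\sqrt M\,e^{\omega\sqrt M},
$$
where $\omega\approx1.12$, to be compared with $\ln2\approx0.69$. He
returned to the question in [2], under the name of the
Gabrielov--Khovanskii problem, with upper bounds that are again
exponential in $\sqrt a$. As far as we know, all published upper bounds
exceed the lower one by an exponential factor.

We show that for $M\geq a$ the number $\mu_{d,M}(a)$ depends neither on
$M$ nor on $d\geq2$. Denote it by $\xi(a)$, and put $\xi(-1)=0$. Our main
result is an exact recursion.

{\bf Theorem 1.} {\it There is a constant $a_0$ such that for every
$a\geq a_0$}
$$
\xi(a)=2^{[\sqrt a]}+\xi\bigl(a-[\sqrt a]^2-1\bigr).
$$

For small codimensions the answer is different.

{\bf Theorem 2.} {\it The equality $\xi(a)=a+1$ holds if and only if
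$a\leq24$.}

{\bf Corollary.} {\it Write $a+1=(b_1^2+1)+\dots+(b_p^2+1)$, choosing
each integer $b_i\geq0$ in turn as large as possible. Then, with an
absolute constant $C$,
$$
2^{b_1}+\dots+2^{b_p}\leq\xi(a)\leq 2^{b_1}+\dots+2^{b_p}+C.
$$
In particular,
$$
\mu_{d,M}(M)=2^{[\sqrt M]}+O\bigl(2^{\sqrt2\,M^{1/4}}\bigr).
$$
Moreover, $\xi(b^2+r)=2^b+r$ for $b^2\geq a_0$ and $0\leq r\leq25$.}

The constant $a_0$ can be computed from the proof, but it is very large.
We do not determine the finitely many values $\xi(a)$ with
$25\leq a<a_0$, and they are the only source of the constant $C$.

Here is where the difficulty lies. To make the linear part of $f$ of
corank $b$ takes $b^2$ conditions and produces multiplicity $2^b$. One has
to find out how much $s$ further conditions can add. The induction of [1]
specializes an equation to a product of linear forms. Such a step can
raise the multiplicity by a constant factor, whereas the true increment is
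exponentially smaller than $2^b$. We therefore pass to the integral
closure of the ideal $(f)$ and blow up the origin. The residual solutions
on the exceptional divisor form a smaller instance of the same problem,
provided that they impose independent conditions. This is the source of
the recursion. A parameter count shows that for $s\leq2b$ independence
fails only if the quadratic parts of the equations vanish on a projective
line. That case, and the coranks below $[\sqrt a]$, are handled by
estimating a Segre class.

Several ingredients have earlier sources. Chains of integrally closed
ideals were studied by Watanabe [3]. The re-embedding count of Lemma 1.2
is familiar from punctual Hilbert schemes, see [4, Appendix]. The use of
connectedness in Sec.~1.4 adapts an argument of Gaffney and Lazarsfeld [5].
In Sec.~2.2 we borrow from [1,\,6] the ideas of splitting the codimension
among the equations and of testing it on polynomials pulled back by a
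linear projection. In \S3 we use the St\"uckrad--Vogel cycles and van
Gastel's formula relating them to Segre classes, see [7]. For corank at
most two the bound $a+1$ also follows from Brian\c con's theorem [8].
Complete intersections that are not limits of curvilinear schemes, which
account for the failure of that bound, go back at least to [9].

The plan of the paper is as follows. In \S1 we restate the problem in
terms of integrally closed ideals and prove the lower bounds. In \S2 we
prove Theorem~1, assuming an estimate for systems of quadrics that is
established in \S3. In \S4 we prove Theorem~2.
\vspace{0.8cm}

{\bf \S1. Families of complete ideals}\vspace{0.3cm}

In this section we attach a codimension to each integrally closed ideal of
finite colength and express $\xi(a)$ in these terms. By ${\cal P}_{d,n}$
we denote the space of forms of degree $d$ in $z_1,\dots,z_n$.
\vspace{0.3cm}

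{\bf 1.1. Counting parameters.} Tuples of polynomials, linear spaces of
polynomials, ideals of finite colength and projective schemes are complex
points of varieties over $\overline{\mathbb Q}$ (affine spaces,
Grassmannians, Hilbert schemes). For such a point $x$ let $\td x$ be the
transcendence degree of the field $\overline{\mathbb Q}(x)$. It is the
dimension of the smallest subvariety over $\overline{\mathbb Q}$ that
contains $x$. Put $\td(x|y)=\td(x,y)-\td y$. ``Defined over $y$'' means
defined over the algebraic closure of $\overline{\mathbb Q}(y)$.

If $x$ lies in an $r$-dimensional variety defined over $y$, then
$\td(x|y)\leq r$. Points for which equality holds exist and are called
{\it generic over} $y$. If $x$ is determined by $y$, that is, fixed by all
automorphisms of $\C$ over $\overline{\mathbb Q}(y)$, then $\td(x|y)=0$.

Let $\OO_n$ be the local ring of $\C^n$ at $o$ and $\m$ its maximal ideal.
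We write $\bar I$ for the integral closure of an ideal $I$, and $e(I)$ for
the Hilbert--Samuel multiplicity. An ideal is called {\it complete} if it
is $\m$-primary and integrally closed. We use the following standard facts
[10].
\begin{itemize}
\item One has $g\in\bar I$ if and only if $\ord_\phi g\geq\ord_\phi I$ for
every arc $\phi$, that is, every local homomorphism
$\OO_n\to\C[[\tau]]$ of $\C$-algebras.
\item The preimage of an integrally closed ideal under a ring homomorphism
is integrally closed.
\item For $\m$-primary $I$ one has $e(I)=e(\bar I)$, and $n$ general
linear combinations of generators of $I$ generate an ideal with integral
closure $\bar I$.
\item If $\mu(f)$ is finite, it equals the multiplicity of the ideal
$(f)$.
\end{itemize}

{\bf Lemma 1.1.} {\it Let $J\subset\OO_n$, $n\geq1$, be integrally closed,
let $V$ be a finite-dimensional space of polynomials, and let $U=V\cap J$.
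Then $\td(U|V)\leq(n-1)\dim V/U$.}

{\bf Proof.} If $U\neq V$, there is an arc with
$v=\ord_\phi V<\ord_\phi J$. The hyperplane
$V'=\{g\in V\mid\ord_\phi g>v\}$ contains $U$. It is the limit along
$\phi$ of the rational map $\C^n\dashrightarrow\PP(V^*)$, so it lies in
the fibre over $o$ of the closure of the graph of this map. That fibre is
defined over $V$ and has dimension at most $n-1$. Hence
$\td(V'|V)\leq n-1$, and we continue with $V'$ in place of $V$. Q.E.D.
\vspace{0.3cm}

{\bf 1.2. The codimension of an ideal.} For an $\m$-primary ideal
$J\subset\OO_n$ put
$$
\ell(J)=\dim\m/J,\qquad c(J)=n\,\ell(J)-\td J.
$$
Suppose that $J$ is complete and $J\subset J'\subset\m$. Lemma 1.1, applied
to $V=J'\cap{\cal P}_{\leq N,n}$ with $N\gg0$, gives
\begin{equation}\label{mono}
c(J)-\ell(J)\geq c(J')-\ell(J').
\end{equation}
Taking $J'=\m$, we get $c(J)\geq\ell(J)$.

{\bf Lemma 1.2.} {\it Let $J\subset\OO_n$ be complete and let $b$ be the
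embedding dimension of $\OO_n/J$. For every $n'\geq\max(b,1)$ there is a
complete ideal $J'\subset\OO_{n'}$ with an isomorphic quotient algebra,
$e(J')=e(J)$ and $c(J')\leq c(J)$.}

{\bf Proof.} It is enough to change $n$ by one. Let $n>\max(b,1)$. After
renumbering the variables, $J=(J',z_n-g)$, where $J'=J\cap\OO_{n-1}$ is
complete and $g$ is a polynomial in $z_1,\dots,z_{n-1}$. The ideal $J$ is
determined by $J'$ and the class of $g$ in $\m/J'$. So
$\td J\leq\td J'+\ell(J)$, that is, $c(J')\leq c(J)$.

In the other direction put $J'=(J,z_{n+1}-g)$, where $g\in\m/J$ is generic
over $J$. This ideal is the preimage of $J$ under $z_{n+1}\mapsto g$, so
it is complete, and $c(J')=c(J)$. In both cases the multiplicity is
unchanged. Q.E.D.
\vspace{0.3cm}

{\bf 1.3. Reformulation of the problem.} For $a\geq0$ we now {\it define}
$$
\xi(a)=\max\{e(J)\mid n\geq1,\ J\subset\OO_n\mbox{ complete},\
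c(J)\leq a\}.
$$
The maximum is finite: since $\ell(J)\leq a$, Lemma 1.2 allows us to take
$n=\max(a,1)$, and $J\supset\m^{a+1}$. This agrees with the notation of
the Introduction.

{\bf Proposition 1.1.} {\it For $d\geq2$ and $a\leq M$ we have
$\mu_{d,M}(a)=\xi(a)$.}

{\bf Proof.} By Lemma 1.2 there is a complete ideal $J\subset\OO_M$ with
$c(J)\leq a$ and $e(J)=\xi(a)$. Take $N\geq d$ with $\m^N\subset J$, put
$U=J\cap{\cal P}_{\leq N,M}$, and let $f\in U^M$ be generic over $J$. Then
$\overline{(f)}=J$, so $f$ determines $J$ and $\td f=\td J+M\dim U$. Thus
$X_{N,M}(\xi(a))$ has a component of codimension at most $a$. This
component is a cone, so it meets the linear subspace
${\cal P}^M_{\leq d,M}$ in codimension at most $a$. Therefore
$\mu_{d,M}(a)\geq\xi(a)$.

Conversely, put $V={\cal P}_{\leq d,M}$. The sets $X_{d,M}(m)$ are defined
over ${\mathbb Q}$, so it suffices to prove that $\mu(f)\leq\xi(a)$
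whenever $\td f\geq M\dim V-a$. Put $J=\overline{(f)}$, $U=V\cap J$ and
$\gamma=\dim V/U$. Since $f\in U^M$,
$$
a\geq M\gamma-\td U.
$$
Let the linear forms in $J$ span a space $W_0$ of dimension $M-w$. Then
$\gamma\geq w$. If $w=0$, then $\mu(f)=1$, so assume $w\geq1$. After
renumbering the variables,
$$
U=\bigl(V\cap(W_0)\bigr)\oplus\bigl({\cal P}_{\leq d,w}\cap J\bigr).
$$
Lemma 1.1 for the ideal $J\cap\OO_w$ gives
$\td U\leq w(M-w)+(w-1)\gamma$. Hence
$$
M\geq a\geq(M-w+1)(\gamma-w)+w,
$$
which forces $\gamma=w$. So every quadratic form is congruent to a linear
form modulo $J$. By induction on the degree, so is every polynomial
vanishing at $o$. It follows that $J$ is complete and $\ell(J)=\gamma$. As
$J$ determines $U$, we get $c(J)\leq M\gamma-\td U\leq a$, and
$\mu(f)=e(J)\leq\xi(a)$. Q.E.D.
\vspace{0.3cm}

{\bf 1.4. The lower bound.} We need Grothendieck's connectedness theorem
[7, Sec.~3.1]: {\it let $Y$ be cut out by $p$ non-units in the spectrum of
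a complete Noetherian local domain of dimension $N$. If $Y$ is the union
of two proper closed subsets, then their intersection has dimension at
least $N-p-1$.}

{\bf Proposition 1.2.} {\it For all $b,a_1,a_2\geq0$}
$$
\xi(b^2)\geq2^b,\qquad \xi(a_1+a_2+1)\geq\xi(a_1)+\xi(a_2).
$$

{\bf Proof.} For the first inequality take $J=\m^2\subset\OO_b$, or $J=\m$
if $b=0$.

For the second put $M=a_1+a_2+1$ and $D=\dim{\cal P}^M_{\leq2,M}$. Let
$B_i$ be a component of $X_{2,M}(\xi(a_i))$ of codimension at most $a_i$.
In the irreducible variety $Z=B_1\times B_2\times\C^M$ consider the subset
$$
Y=\{(f,g,x)\mid f(z+x)\equiv g(z)\},
$$
given by $D+M$ equations. The group $\C^*$ acts by
$f(z)\mapsto\tau^3f(z/\tau)$, in the same way on $g$, and by
$x\mapsto\tau x$. The action preserves $Z$ and $Y$ and has positive
weights. So the coordinate ring of $Z$ is a positively graded domain, and
its completion at the vertex is a domain.

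Let $Y_0=Y\cap\{x=0\}\cong B_1\cap B_2$, and let $Y_1$ be the closure of
$Y\setminus Y_0$. The latter set is non-empty, as it contains the points
$(0,0,x)$. We claim that
$$
\dim Y_0\cap Y_1\geq D-a_1-a_2-1.
$$
If $Y_0\subset Y_1$, this holds because $B_1$ and $B_2$ are cones.
Otherwise it follows from the connectedness theorem at the vertex, through
which all components of $Y_0$ and $Y_1$ pass.

A tuple $f\in Y_0\cap Y_1$ is a limit of tuples having two distinct zeros,
of multiplicities at least $\xi(a_1)$ and $\xi(a_2)$, that tend to $o$. By
conservation of number, $\mu(f)\geq\xi(a_1)+\xi(a_2)$, the value $\infty$
being allowed. It remains to apply Proposition 1.1. Q.E.D.
\vspace{0.8cm}

{\bf \S2. The upper bound}\vspace{0.3cm}

In this section we prove Theorem 1. By Lemma 1.2 it is enough to consider
complete ideals $J\subset\m^2\subset\OO_b$. For such an ideal put
$$
\gamma=\dim\m^2/J,\qquad s=c(J)-b^2=b\gamma-\td J.
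$$
For an ideal $J'$ with $J\subset J'\subset\m^2$ and
$\gamma'=\dim\m^2/J'$, the inequality (\ref{mono}) reads
\begin{equation}\label{mono2}
s-\gamma\geq(b-1)\gamma'-\td J',\qquad\mbox{whence}\qquad
s\geq b\gamma'-\td J'.
\end{equation}
In particular, $\gamma\leq s$ and $\m^{s+2}\subset J$.
\vspace{0.3cm}

{\bf 2.1. Three estimates.} As the range of $s$ narrows, we bound $e(J)$
with increasing precision.

{\bf Proposition 2.1.} {\it One always has
$e(J)\leq2^b(s+2)^{(2s)^{1/3}}$.}

{\bf Proposition 2.2.} {\it If $b$ is sufficiently large and
$s\leq b^{7/4}$, then $e(J)\leq2^{b+1}$.}

{\bf Proposition 2.3.} {\it If $b$ is sufficiently large and $s\leq2b$,
then $e(J)\leq2^b+\xi(s-1)$.}

{\bf Proof of Theorem 1.} Put $\beta=[\sqrt a]$. Proposition 1.2 gives
$\xi(a)\geq2^\beta+\xi(a-\beta^2-1)$. Choose $J$ as above with
$b^2+s\leq a$ and $e(J)=\xi(a)\geq2^\beta$. By Proposition 2.1,
$$
0\leq\beta-b\leq(2a)^{1/3}\log_2(a+2).
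$$
So for $a\to\infty$ we have $b\sim\sqrt a$ and
$s\leq a-b^2=O(b^{5/3}\ln b)$. If $b<\beta$, Proposition 2.2 gives
$e(J)\leq2^\beta$. If $b=\beta$, then $s\leq a-\beta^2\leq2b$, and
Proposition 2.3 gives $e(J)\leq2^\beta+\xi(a-\beta^2-1)$. Q.E.D.

{\bf Proof of the Corollary.} The lower bound follows from Proposition
1.2. For the upper bound, with $C=\xi(a_0)$, apply Theorem 1 until the
argument drops below $a_0$. The asymptotic formula follows because
$b_{i+1}^2+1\leq2b_i$. The last claim combines Theorems 1 and 2. Q.E.D.
\vspace{0.3cm}

{\bf 2.2. Proof of Proposition 2.1.} Put
$V=\m^2\cap{\cal P}_{\leq s+7,b}$, and let $f\in(V\cap J)^b$ be generic
over $J$. For $j=1,\dots,b$ put $r=b+1-j$ and
$$
s_r=\dim V-\td(f_j|f_1,\dots,f_{j-1})\geq0.
$$
Since $f$ determines $J$, we have $s_1+\dots+s_b=s$. Any permutation of
$f$ is again generic over $J$, so
$$
\td(f_{j+1}|f_1,\dots,f_j)\leq\td(f_{j+1}|f_1,\dots,f_{j-1})
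=\td(f_j|f_1,\dots,f_{j-1}).
$$
Hence $s_1\geq\dots\geq s_b$, and
\begin{equation}\label{sr}
s_r\leq s/r.
\end{equation}

Let $m_j$ be the minimum of $\mu(f_1,\dots,f_j,L_{j+1},\dots,L_b)$ over
all linear forms $L_i$. These numbers are finite, $m_0=1$ and $m_b=e(J)$.
Fix $j$, and let $\Phi\subset V$ be the smallest subvariety defined over
$(f_1,\dots,f_{j-1})$ that contains $f_j$. It is irreducible of
codimension $s_r$. It contains $V\cap J$, and hence $0$. By
semicontinuity,
$$
\mu(f_1,\dots,f_{j-1},g,L_{j+1},\dots,L_b)\geq m_j
$$
for all $g\in\Phi$ and all linear forms $L_i$.

Choose linear forms $x_1,\dots,x_r$ with
$\mu(f_1,\dots,f_{j-1},x_1,\dots,x_r)=m_{j-1}$. Put $\delta=2$ if
$r^3\geq2s$, and $\delta=s+2$ otherwise. By (\ref{sr}), the polynomials in
$x_1,\dots,x_r$ with terms of degrees $2,\dots,\delta$ form a subspace of
$V$ of dimension greater than $s_r$. So $\Phi$ contains a non-zero
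polynomial $g$ of this kind. After a linear change of the $x_i$, the
polynomial $g(x_1,0,\dots,0)$ is non-zero, of order at most $\delta$.
Therefore
$$
m_j\leq\mu(f_1,\dots,f_{j-1},g,x_2,\dots,x_r)\leq\delta\,m_{j-1}.
$$
At most $(2s)^{1/3}$ values of $r$ satisfy $r^3<2s$, and the proposition
follows. Q.E.D.
\vspace{0.3cm}

{\bf 2.3. The quadratic parts.} Let $Q\subset{\cal P}_{2,b}$ be the space
of quadratic parts of the elements of $J$, and let
$\Sigma\subset\PP^{b-1}$ be its base scheme. The ideal $J^*$ of
lowest-degree forms of $J$ has the same colength as $J$, and
$(J^*)^N\subset(J^N)^*$ for all $N$. So
\begin{equation}\label{initial}
e(J)\leq e(J^*)\leq e\bigl((Q)+\m^{T}\bigr)\qquad\mbox{for }T\geq s+2.
\end{equation}

Suppose that a subscheme $Z\subset\Sigma$ imposes exactly $h$ conditions
on quadrics. Apply (\ref{mono2}) to the ideal generated by $\m^3$ and the
quadrics through $Z$:
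\begin{equation}\label{sub}
\gamma\geq h,\qquad s-\gamma\geq(b-1)h-\td Z.
\end{equation}
Let $k$ be the largest dimension of a Zariski tangent space of $\Sigma$,
with $k=0$ if $\Sigma$ is empty.

{\bf Lemma 2.1.} {\it {\rm (i)} We have $s-\gamma\geq k^2$.

{\rm (ii)} If $\Sigma$ contains a smooth conic, then $s\geq2b+4$.

{\rm (iii)} If $\Sigma$ contains a line, then $s-\gamma\geq b+1$ and
$s-\gamma\geq b+(k-2)^2$.}

{\bf Proof.} We may assume that $\Sigma\neq\emptyset$. Let $p\in\Sigma$ be
a point with embedded tangent space $\Pi\cong\PP^k$, and let $\Delta$ be
the first-order neighbourhood of $p$ in $\Pi$. We apply (\ref{sub}) to the
following subschemes.
$$
\begin{array}{l|c|c|c}
Z&h&\td Z\leq&s-\gamma\geq\\ \hline
\Delta&k+1&b-1+k(b-1-k)&k^2\\
\mbox{a smooth conic}&5&3b-4&2b-1\\
\mbox{a line }L&3&2b-4&b+1\\
L\cup\Delta,\ p\in L&k+2&2b-3+(k-1)(b-1-k)&b+k(k-1)
\end{array}
$$
Only the last inequality of (iii) for $p\notin L$ and $k\geq2$ remains.
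Replace $\Pi$ by a subspace of dimension $k-2$ that meets the plane
$\langle p,L\rangle$ exactly at $p$. This subspace is disjoint from $L$,
so the conditions imposed by $L$ and by the new $\Delta$ add up. The first
and third rows then give $s-\gamma\geq b+1+(k-2)^2$. Q.E.D.
\vspace{0.3cm}

{\bf 2.4. The residual scheme.} Blow up $o\in\C^b$, and let
$E=\PP^{b-1}$ be the exceptional divisor. The pull-back of $J$ has the
form ${\mathfrak a}\cdot\OO(-2E)$. Let $\Gamma$ be the subscheme defined
by the integral closure of ${\mathfrak a}$. It has the same support as
$\Sigma$, and $\Gamma\cap E\subset\Sigma$ as schemes.

Let $\Gamma'\subset\Gamma$ be a finite subscheme. After a linear change of
the $z_i$ with rational coefficients, it lies in the chart with
coordinates $t=z_1$ and $y_i=z_i/z_1$, $i=2,\dots,b$. Consider the map
$$
{\rm res}\colon\m^2\to\OO(\Gamma'),\qquad g\mapsto g/t^2.
$$
Its kernel is an ideal containing $J$. We call $\Gamma'$
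{\it independent} if ${\rm res}$ is surjective, and {\it dependent}
otherwise. The image of ${\rm res}$ is a $\C[t]$-submodule, and $t$ is
nilpotent on $\Gamma'$. So Nakayama's lemma gives a criterion.

{\bf Remark 2.1.} If $\Gamma'\cap E$ imposes independent conditions on
quadrics, then $\Gamma'$ is independent.

Call a finite subscheme of the chart {\it complete} if it is supported on
$E$ and its ideal is integrally closed. Let $\Gamma'$ be such a scheme, of
length $l$. Let $J_1,\dots,J_p\subset\OO_b$ be its local ideals,
translated to the origin. Then $l=\sum(\ell(J_i)+1)$, and since
$c(J_i)\geq\ell(J_i)$,
\begin{equation}\label{finite}
\td\Gamma'\leq\sum_i(b-1+\td J_i)=bl-\sum_i(c(J_i)+1)\leq(b-1)l.
\end{equation}

{\bf Lemma 2.2.} {\it If $\Gamma$ is finite and independent, then
$e(J)\leq2^b+\xi(s-1)$.}

{\bf Proof.} Arcs lift to the blow-up, so every element of the kernel of
${\rm res}\colon\m^2\to\OO(\Gamma)$ is integral over $J$. Hence this
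kernel is $J$. Thus $\Gamma$ has length $\gamma$ and determines $J$. By
(\ref{finite}), its local ideals satisfy
$$
\sum_i(c(J_i)+1)\leq b\gamma-\td\Gamma\leq s.
$$
Let $F$ be the exceptional divisor of the blow-up of ${\mathfrak a}$. It
lies over finitely many points, so the mixed products of $F$ with the
pull-back of $E$ vanish. Therefore
$$
e(J)=-(-2E-F)^b=2^b+\sum_ie(J_i).
$$
By Proposition 1.2, $\sum e(J_i)\leq\sum\xi(c(J_i))\leq\xi(s-1)$. Q.E.D.
\vspace{0.3cm}

{\bf 2.5. Dependent conditions.} The next lemma is the key parameter
count.

{\bf Lemma 2.3.} {\it Let $b\geq6$ and $s\leq2b$. Then either $\Gamma$ is
finite and independent, or $\Sigma$ contains a line.}

{\bf Proof.} Assume that the first alternative fails.

{\it Step 1. There is a complete subscheme $\Gamma'\subset\Gamma$ for
which ${\rm res}$ has corank one.} It suffices to find a chain of complete
subschemes of $\Gamma$, of lengths $0,1,2,\dots$, with a dependent member,
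and to take the first such member. If $\Gamma$ is infinite, add its points
one at a time and note that the rank of ${\rm res}$ is at most $\gamma$.
If $\Gamma$ is finite, such a chain leads up to $\Gamma$ itself. Indeed,
let $I\subsetneq I'$ be integrally closed ideals of a local ring of the
chart, and let $\phi$ be an arc with $\ord_\phi I'<\ord_\phi I$. Then
$\{g\in I'\mid\ord_\phi g>\ord_\phi I'\}$ is an integrally closed ideal of
codimension one in $I'$ that contains $I$.

Let $A=\OO(\Gamma')$ and $l=\dim A$. By (\ref{mono2}) for the kernel of
${\rm res}$,
\begin{equation}\label{step1}
s\geq b(l-1)-\td\Gamma'.
\end{equation}

{\it Step 2. Separating the algebra from its embedding.} Identify $A$ with
$\C^l$ by a basis that is generic over $\Gamma'$. Let $\alpha$ consist of
the structure constants of $A$ and the coordinates of $t\in A$. Let
$y=(y_2,\dots,y_b)\in A^{b-1}$. To give $(\alpha,y)$ is the same as to
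give $\Gamma'$ with a basis, so $\td(\alpha,y)=\td\Gamma'+l^2$.

Now let $y^*\in A^{b-1}$ be generic over $\alpha$. Generating $A$ is an
open condition, so $(t,y^*)$ embeds ${\rm Spec}\,A$ in the chart as a
subscheme $\Gamma^*$ supported on $E$. Two surjections of a power series
ring onto the same local Artin algebra differ by an automorphism of that
ring. Hence $\Gamma^*$ is complete, and (\ref{finite}) gives
$$
\td\alpha+(b-1)l=\td(\alpha,y^*)\leq\td\Gamma^*+l^2\leq(b-1)l+l^2.
$$
So $\td\alpha\leq l^2$, and therefore $\td\Gamma'\leq\td(y|\alpha)$.

{\it Step 3. The cost of the relation.} Let $\lambda\in A^*$ be a non-zero
functional vanishing on the image of ${\rm res}$. Then
\begin{equation}\label{relation}
\lambda\bigl(q(1,y)\bigr)=0\qquad\mbox{for all }q\in{\cal P}_{2,b}.
\end{equation}
In particular $\lambda(1)=0$, so the point $[\lambda]\in\PP(A^*)$ has
$\td([\lambda]\,|\,\alpha)\leq l-2$. Put
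$$
W_0=\{w\in{\cal P}_{1,b}\mid\lambda(w(1,y)A)=0\},\qquad u=b-\dim W_0.
$$
Note that $z_1\notin W_0$.

Regard (\ref{relation}) as a system of equations for $y\in A^{b-1}$,
defined over $(\alpha,[\lambda])$. The differential at $y$ of the equation
given by $q$ is zero if and only if $\partial q/\partial z_i\in W_0$ for
all $i\geq2$. Writing $q$ in a basis of linear forms that contains $z_1$
and a basis of $W_0$, we see that this means
$q\in S^2W_0\oplus\C z_1^2$. So the Jacobian matrix of the system at $y$
has rank $ub-\binom u2-1$, and
$$
\td\Gamma'\leq\td(y|\alpha)\leq(l-2)+(b-1)l-ub+\binom u2+1.
$$
Together with (\ref{step1}) this gives
$$
s\geq(u-1)b-\binom u2+1.
$$
The right hand side increases for $u\leq b$, and for $u=4$ it equals
$3b-5>2b$. Therefore $u\leq3$.

{\it Step 4. Finding the line.} Let $\Pi\cong\PP^{u-1}$ be the zero set of
$W_0$ in $E$. Let $\Gamma''\subset\Gamma'$ be given by $w(1,y)=0$,
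$w\in W_0$. The functional $\lambda$ descends to $\OO(\Gamma'')$, so
$\Gamma''$ is dependent. By Remark 2.1, the scheme
$\Gamma''\cap E\subset\Sigma\cap\Pi$ does not impose independent
conditions on quadrics.

If $\Sigma\cap\Pi$ were finite, it would lie in a complete intersection of
$u-1\leq2$ quadrics in $\Pi$. Such a complete intersection and all its
subschemes do impose independent conditions on quadrics. So
$\Sigma\cap\Pi$ is infinite, and contains a line or a smooth conic. The
conic is excluded by Lemma 2.1(ii). Q.E.D.
\vspace{0.3cm}

{\bf 2.6. End of the proof.} The remaining cases are covered by the
following statement about an arbitrary system of quadrics.

{\bf Proposition 2.4.} {\it Let $Q\subset{\cal P}_{2,b}$ be a linear
subspace, $A=\C[z_1,\dots,z_b]/(Q)$ and $h=\dim A_2$. Suppose that all
tangent spaces of $\Sigma={\rm Proj}\,A$ have dimension at most $k$, where
$k\geq0$. Let $\rho\geq1$ be an integer such that

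{\rm (a)} $A_2=x_1A_1+\dots+x_\rho A_1$ for general linear forms $x_i$;

{\rm (b)} $\dim A_3\leq\rho^3/6$;

{\rm (c)} $k+2\rho<b$.

\noindent Then for $T=2b^3+2$}
$$
e\bigl((Q)+\m^T\bigr)\leq2^b+b^{8\rho}\,2^k\,(3/2)^{\sqrt{2h}}.
$$

The proof occupies \S3. To check (a) we use the Eakin--Sathaye theorem in
its graded form [11]: {\it if $A$ is a standard graded $\C$-algebra with
$\dim A_2<\binom{r+2}2$, then $A_2=x_1A_1+\dots+x_rA_1$ for general
$x_i\in A_1$.} In that case also $\dim A_3\leq r\dim A_2$.

{\bf Proof of Proposition 2.2.} Take $Q$ as in Sec.~2.3. Then $h\leq s$,
and $k\leq\sqrt s$ by Lemma 2.1(i). The number $\rho=[\sqrt{6s}]+1$
satisfies (a) and (b), and also (c) when $b$ is large. By (\ref{initial})
and Proposition 2.4,
$$
e(J)-2^b\leq\exp\bigl(O(b^{7/8}\ln b)\bigr),
$$
which is less than $2^b$ for large $b$. Q.E.D.

{\bf Proof of Proposition 2.3.} By Lemmas 2.2 and 2.3 we may assume that
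$\Sigma$ contains a line. Let $I\subset\OO_b$ be the integral closure of
$(Q)$, and put $\bar Q=I\cap{\cal P}_{2,b}$. The ideals $(Q)+\m^T$ and
$(\bar Q)+\m^T$ have the same multiplicity. We apply Proposition 2.4 to
$\bar Q$, so now $A=\C[z]/(\bar Q)$ and $h=\dim A_2\leq\gamma$. The base
scheme of $\bar Q$ lies in $\Sigma$, so we can keep the number $k$ of
Sec.~2.3. By Lemma 2.1(iii),
\begin{equation}\label{budget}
s>b,\qquad h+(k-2)^2\leq s-b\leq s/2\leq b.
\end{equation}

We claim that one can take $\rho=O(b^{1/3})$. The subspace $\bar Q$ is cut
out of ${\cal P}_{2,b}$ by finitely many conditions
$\ord_\phi q\geq\ord_\phi I$. On each of these arcs a general linear form
$x$ has the least order among linear forms. So for a linear form $w$ the
inclusion $xw\in\bar Q$ is equivalent to $w{\cal P}_{1,b}\subset\bar Q$.
Let $W_0$ be the space of such $w$, and put
$$
u=b-\dim W_0=\dim xA_1\geq1,\qquad\eta=h-u=\dim(A/xA)_2.
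$$
After renumbering the variables,
$\bar Q=W_0{\cal P}_{1,b}\oplus({\cal P}_{2,u}\cap I)$. By Lemma 1.1,
$$
\td\bar Q\leq u(b-u)+(u-1)h.
$$
Now (\ref{mono2}) for $J'=(\bar Q)+\m^3$, together with $h\leq b$, gives
$$
2b\geq s\geq(b-u)(h-u)\geq\eta^2.
$$
Apply the Eakin--Sathaye theorem to $A/xA$ with
$r=[\sqrt{2\eta}]+1=O(b^{1/4})$. It shows that (a) holds for $\rho>r$, and
that $\dim A_3\leq h+r\eta=O(b)$. So (a) and (b) hold for some
$\rho=O(b^{1/3})$. Condition (c) then holds for large $b$ by
(\ref{budget}). This proves the claim.

Since $(\ln2)^2+2(\ln\frac32)^2<0.81$, the Cauchy--Schwarz inequality and
(\ref{budget}) give
$$
(k-2)\ln2+\sqrt{2h}\,\ln\tfrac32\leq0.9\sqrt{s/2}<0.64\sqrt s.
$$
By (\ref{initial}) and Proposition 2.4,
$$
e(J)-2^b\leq\exp\bigl(0.64\sqrt s+O(b^{1/3}\ln b)\bigr).
$$
As $s>b$ and $\ln2>0.69$, for large $b$ this is less than
$2^{[\sqrt{s-1}]}\leq\xi(s-1)$. Q.E.D.
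\vspace{0.8cm}

{\bf \S3. Systems of quadrics with a base locus}\vspace{0.3cm}

This section contains the proof of Proposition 2.4. If $\Sigma$ is empty,
the multiplicity in question is $2^b$, so we assume that
$\Sigma\neq\emptyset$. By (a) we have $\dim\Sigma\leq\rho-1$.
\vspace{0.3cm}

{\bf 3.1. The contribution of the base scheme.} Let $Z\subsetneq\PP^N$ be
a closed subscheme such that ${\cal I}_Z(T)$ is globally generated. On the
blow-up of $Z$ let $F$ be the exceptional divisor and $H$ the hyperplane
class. Then $G=TH-F$ is nef. For $j=1,\dots,N$ let
$\sigma_j\in A_{N-j}(Z)$ be the push-forward of $F\cdot G^{j-1}$. Its
degree is non-negative, and $\sigma_j=0$ if $N-j>\dim Z$. The Segre class
$\seg(Z,\PP^N)$ is the push-forward of $F/(1+F)=F/(1+TH-G)$, so
\begin{equation}\label{segre}
\seg(Z,\PP^N)=\sum_j(1+TH)^{-j}\cap\sigma_j.
\end{equation}
Put $\psi(Z)=T^N-G^N$. Expanding this in two ways, we get
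\begin{equation}\label{psi}
\psi(Z)=\sum_jT^{N-j}\deg\sigma_j=\int(1+TH)^N\cap\seg(Z,\PP^N).
\end{equation}
Since $G$ is nef, $G^N=\lim_{\nu\to\infty}N!\,h^0({\cal I}_Z^\nu(\nu
T))/\nu^N$. Hence for two subschemes of this kind
\begin{equation}\label{psimono}
Z\subset Z'\quad\mbox{implies}\quad\psi(Z)\leq\psi(Z').
\end{equation}

For a homogeneous $\m$-primary ideal $I$ and an effective cycle $Y$ of
pure dimension in $\PP^{b-1}$, let $e(I,Y)$ be the multiplicity of $I$ on
the affine cone over $Y$. It is additive in $Y$ and has two standard
properties.
\begin{itemize}
\item[(A)] If $\dim Y\geq1$ and a form $q\in I$ vanishes on no component
of $Y$, then $e(I,Y)\leq e(I,Y\cdot\{q=0\})$.
\item[(B)] If the forms of degree $\delta$ in $I$ have no base point on
$Y$, then $e(I,Y)\leq\delta^{\dim Y+1}\deg Y$.
\end{itemize}

{\bf Lemma 3.1.} {\it For $I=(Q)+\m^T$ we have
$e(I)\leq2^b+T\psi(\Sigma)$.}

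{\bf Proof.} Take general $q_1,\dots,q_{b-1}\in Q$. Put $Y_0=\PP^{b-1}$
and write
$$
Y_{j-1}\cdot\{q_j=0\}=Y_j+Y_j',
$$
where $Y_j'$ is the part supported on $\Sigma$. On the blow-up of $\Sigma$
the system $Q$ defines a free subsystem of $|2H-F|$. So
$\deg Y_j=(2H-F)^jH^{b-1-j}\leq2^j$, and
$$
\deg Y_j'=F(2H-F)^{j-1}H^{b-1-j}\leq\deg\sigma_j.
$$
By (A) and (B),
$$
e(I)\leq e(I,Y_{b-1})+\sum_je(I,Y_j')\leq2^b+\sum_jT^{b-j}\deg\sigma_j.
$$
The last sum equals $T\psi(\Sigma)$ by (\ref{psi}). Q.E.D.
\vspace{0.3cm}

{\bf 3.2. A general projection.} Put $n=k+2\rho$, so that $2\leq n<b$. The
secant lines and the embedded tangent spaces of $\Sigma$ sweep out a set
of dimension at most $\max(2\rho-1,k+\rho-1)\leq n-1$. A general linear
subspace of codimension $n$ misses this set. So general linear forms
$x_1,\dots,x_n$ map $\Sigma$ isomorphically onto a subscheme
$\Sigma'\subset\PP^{n-1}$. Put $S=\C[x_1,\dots,x_n]$. The scheme $\Sigma'$
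is defined by the ideal ${\mathfrak b}=\ker(S\to A)$, and the cokernel of
$S\to A$ has finite length.

{\bf Lemma 3.2.} {\it The sheaf ${\cal I}_{\Sigma'}(T)$ is globally
generated.}

{\bf Proof.} Complete the $x_j$ to a coordinate system by
$y_1,\dots,y_{b-n}$. Let $P=S\oplus\bigoplus_iSy_i$, and let $R$ be the
kernel of the map $P\to A$, which is surjective by (a). For all $i,j$
choose a quadratic form $r_{ij}\in P$ equal to $y_iy_j$ in $A$. Define
$S$-linear maps $\theta_i\colon P\to P$ of degree one by
$$
\theta_i(1)=y_i,\qquad\theta_i(y_j)=r_{ij}.
$$
They lift the multiplications by $y_i$ on $A$, so they preserve $R$.

Let $R'\subset R$ be the smallest submodule that contains $R_{\leq3}$ and
is preserved by the $\theta_i$. The commutators of the $\theta_i$ send the
generators of $P$ into $R_{\leq3}$. So $P/R'$ is a $\C[x,y]$-module. It is
generated by $1$ and annihilated by $Q$, and thus is a quotient of $A$.
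The composition $A\to P/R'\to A$ is the identity. Hence $R'=R$.

Consider the fibre $P(\zeta)$ at a point $\zeta\in\C^n$. The image of $R$
in it is the smallest subspace that contains the image of $R_{\leq3}$ and
is invariant under the operators $\theta_i(\zeta)$. Since
$\dim P(\zeta)\leq b$, products of at most $b$ operators suffice. So the
image of $R$ equals the image of $R_{\leq b+3}$.

Form the matrix of the coefficients of $y_1,\dots,y_{b-n}$ in a
homogeneous basis of $R_{\leq b+3}$. As $P/(S+R)$ has finite length, this
matrix has rank $b-n$ at every $\zeta\neq0$. Its minors of order $b-n$
annihilate $P/(S+R)$. They are forms of degree at most
$(b-2)(b+2)<b^2$ with no common zero outside the origin. The ideal that
they generate therefore contains a regular sequence of $n$ forms of degree
$b^2$, and so contains all forms of degree $b^3$. It follows that
$$
x_j^{b^3}y_i=g_{ij}(x)\quad\mbox{in }A
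$$
for some forms $g_{ij}\in S$ of degree $b^3+1$. On the chart $x_j\neq0$
these relations eliminate the $y_i$. So on that chart $\Sigma'$ is cut
out, as a scheme, by the forms
$q(x_j^{b^3}x,\,g_{1j},\dots,g_{b-n,j})$, $q\in Q$. These forms have
degree $T$ and lie in ${\mathfrak b}$. Q.E.D.
\vspace{0.3cm}

{\bf 3.3. Comparison with a complete intersection.} We use an elementary
bound twice. In a product of at most $2b$ series of the form
$(1+\delta H)^{\pm1}$ with $0\leq\delta\leq T$, the coefficient of $H^i$
is at most $(2bT)^i$ in absolute value.

For a closed subscheme $Z$ of a smooth variety $Y$, the class
$c(T_Y|_Z)\cap\seg(Z,Y)$ depends only on $Z$ [12, Example 4.2.6]. The
isomorphism $\Sigma\cong\Sigma'$ preserves $H$, so
$$
\seg(\Sigma,\PP^{b-1})=(1+H)^{n-b}\cap\seg(\Sigma',\PP^{n-1}).
$$
Let $\sigma_j'$ be the classes of Sec.~3.1 for $\Sigma'\subset\PP^{n-1}$.
They have non-negative degrees by Lemma 3.2, and they vanish unless
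$n-1-j\leq\rho-1$. By (\ref{segre}) and (\ref{psi}),
\begin{align*}
\psi(\Sigma)&=\sum_j\int(1+TH)^{b-1-j}(1+H)^{n-b}\cap\sigma_j'\\
&\leq\sum_j(2bT)^{n-1-j}\deg\sigma_j'\leq(2b)^{\rho-1}\psi(\Sigma').
\end{align*}

If the common zero set of ${\mathfrak b}_\delta$ in $\C^n$ has dimension
$r$, then Noether normalization gives
$$
r^\delta/\delta!\leq\binom{r+\delta-1}{\delta}\leq
\dim(S/{\mathfrak b})_\delta\leq\dim A_\delta.
$$
So $r\leq\sqrt{2h}$ for $\delta=2$, and $r\leq\rho$ for $\delta=3$ by (b).
Choosing first general quadrics and then general cubics in
${\mathfrak b}$, we obtain a regular sequence of length $n-\rho=k+\rho$
with at most $\sqrt{2h}$ cubics. Let $\delta_i$ be the degrees of its
members. It defines a complete intersection $Z\supset\Sigma'$ with
$$
\dim Z=\rho-1,\qquad\deg Z\leq2^{k+\rho}(3/2)^{\sqrt{2h}}.
$$
By (\ref{psimono}) and (\ref{psi}),
$$
\psi(\Sigma')\leq\psi(Z)=\int(1+TH)^{n-1}\prod_i(1+\delta_iH)^{-1}\cap[Z]
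\leq(2bT)^{\rho-1}\deg Z.
$$
Altogether,
$$
T\psi(\Sigma)\leq(8b^2T)^\rho\,2^k(3/2)^{\sqrt{2h}}.
$$
Since $b\geq3$, we have $8b^2T\leq b^8$. Lemma 3.1 now completes the proof
of Proposition 2.4, and with it the proof of Theorem 1. Q.E.D.
\vspace{0.8cm}

{\bf \S4. Small codimensions}\vspace{0.3cm}

In this section we prove Theorem 2. By Proposition 1.2, $\xi(a)\geq a+1$
for all $a$, and $\xi(a)\geq32+(a-25)$ for $a\geq25$. It remains to show
that $e(J)\leq c(J)+1$ for every complete ideal with $c(J)\leq24$. Let $b$
be the embedding dimension of the quotient by $J$. Since $b^2\leq c(J)$,
we have $b\leq4$.
\vspace{0.3cm}

{\bf 4.1. Embedding dimension at most three.} Let $(S,o)$ be a smooth or
Du Val point of a surface, and let $I\subset\OO_{o,S}$ be an integrally
closed ideal of finite colength $l\geq1$. Starting from the minimal
resolution, blow up the base points of $I$ one at a time, until $I$
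becomes an invertible sheaf $\OO(-Z)$. Let $r$ be the number of these
blow-ups, and let $K$ be the canonical class of the resulting surface.

The singularity is rational and $\OO(-Z)$ is globally generated, so its
first cohomology vanishes. Hence $l=\chi(\OO_Z)=-(Z^2+K\cdot Z)/2$. The
minimal resolution is crepant, so $-K\cdot Z$ is the sum of the
multiplicities of the $r$ base points. As $e(I)=-Z^2$, we get
\begin{equation}\label{RR}
e(I)\leq2l-r.
\end{equation}
The ideal $I$ is determined by the base points and the integer
coefficients of $Z$. Each base point lies on an exceptional curve, except
that for smooth $S$ the first one is $o$. So $\td(I|S)\leq r$, and
$\td(I|S)\leq r-1$ if $S$ is smooth.

Let $b\leq2$. By Lemma 1.2 we may take $J\subset\OO_2$. With $S=\C^2$ and
$I=J$, the inequality (\ref{RR}) gives
$$
c(J)\geq2(l-1)-(r-1)\geq e(J)-1.
$$
In particular, $\xi(a)=a+1$ for $a\leq8$.

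For $b=3,4$ we may take $J\subset\m^2\subset\OO_b$ and use the notation of
\S2. Let $b=3$, so that $s\leq15$, and take $V$ and $f$ as in Sec.~2.2. By
(\ref{sr}), $\td f_1\geq\dim V-5$. By Arnold's classification [13], the
critical points that are not simple of Milnor number at most $6$ form a
closed subset of codimension $6$ in $V$. It is defined over ${\mathbb Q}$.
So $S=\{f_1=0\}$ has a Du Val singularity at $o$.

Let $I$ be the integral closure of $(f_2,f_3)\OO_{o,S}$. Then
$e(I)=\mu(f)=e(J)$. Since $I$ contains the image of $J$, the space $V$
together with $1,z_1,z_2,z_3$ spans $\OO_{o,S}/I$. So the preimage of $I$
in $V$ has codimension at least $l-4$, and it contains $f_2$ and $f_3$.
Therefore
$$
s\geq s_1+s_2\geq2(l-4)-r\geq e(J)-8,
$$
that is, $e(J)\leq c(J)-1$.
\vspace{0.3cm}

{\bf 4.2. Embedding dimension four.} Here $s\leq8$, and we must show that
$e(J)\leq17+s$. Put $p=\dim Q$. By (\ref{mono2}) for $J'=(Q)+\m^3$ we have
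$s\geq(4-p)(10-p)$, so $p\geq3$.

Suppose that $\Sigma\subset\PP^3$ is infinite. Being cut out by at least
three independent quadrics, it contains a line, a smooth conic or a
twisted cubic. By (\ref{sub}), the last two cases require $s\geq12$ and
$s\geq4\cdot7-12=16$, respectively. So $\Sigma$ contains a line $L$, and
Lemma 2.1(iii) forces $\gamma=3$ and $s=8$. Thus $J$ is generated by
$\m^3$ and the quadrics through $L$. Two general such quadrics meet in $L$
and a twisted cubic. A third one meets the cubic in two points on $L$ and
four points off $L$. By (A) and (B),
$$
e(J)\leq3^2+2\cdot3+4\cdot2=23.
$$

Suppose now that $\Sigma$ is finite. Three general quadrics of $Q$ cut out
a complete intersection $Z\supset\Sigma$ of length $8$. By the
Cayley--Bacharach theorem [14, Theorem CB7], every proper subscheme of $Z$
imposes independent conditions on quadrics. If $p\geq4$, then
$\Sigma\neq Z$, and Remark 2.1 and Lemma 2.2 give
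$$
e(J)\leq16+\xi(s-1)=16+s.
$$

Finally, let $p=3$. Then $\gamma\geq7$, and $s-\gamma\geq21-\td Q$ by
(\ref{mono2}). If $\gamma=7$, then $J=(Q)+\m^3$ and
$e(J)\leq24\leq17+s$. If $\gamma=8$, then $s=8$ and $\td Q=21$. So $Q$ is
a generic net, and $Z$ consists of eight distinct points. The ideal $J$
has colength one in $(Q)+\m^3$. Hence it contains $\m^4$ and a hyperplane
in the space of cubic forms, and such a hyperplane has at most one base
point. By (A) and (B),
$$
e(J)\leq e(J^*)\leq7\cdot3+4=25=17+s.
$$
This proves Theorem 2. Q.E.D.
\vspace{0.3cm}

{\bf 4.3. The limits of the results.} Some restriction on $s$ in
Proposition 2.3 is necessary. Systems of corank $b$ whose quadratic parts
span a space of dimension $b-1$ occur for $s=\binom b2+1$ and have
multiplicity at least $2^b+2^{b-1}$. For large $b$ this is much more than
$2^b+\xi(s-1)$.

By Theorem 2 the recursion of Theorem 1 fails for $a=24$, so $a_0\geq25$.
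We do not know whether one can take $a_0=25$. If so, Theorems 1 and 2
together give the exact value of $\xi(a)$ for every $a$.
\vspace{0.8cm}

{\bf References}\vspace{0.3cm}

{\small

\noindent 1. Pukhlikov A.V., On the multiplicity of solutions of a system
of algebraic equations, Proc. Steklov Inst. Math. {\bf 276} (2012),
234--249; arXiv:1205.1995.

\noindent 2. Pukhlikov A.V., The Gabrielov--Khovanskii problem for
polynomials, Arnold Math. J. {\bf 2} (2016), 29--68.

\noindent 3. Watanabe K.-i., Chains of integrally closed ideals, Contemp.
Math. {\bf 331} (2003), 353--358.

\noindent 4. Buczy\'nski J., Januszkiewicz T., Jelisiejew J.,
Micha{\l}ek M., Constructions of $k$-regular maps using finite local
schemes, arXiv:1511.05707.

\noindent 5. Gaffney T., Lazarsfeld R., On the ramification of branched
coverings of $\PP^n$, Invent. Math. {\bf 59} (1980), 53--58.

\noindent 6. Pukhlikov A.V., Birationally rigid Fano complete
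intersections, J. Reine Angew. Math. {\bf 541} (2001), 55--79.

\noindent 7. Flenner H., O'Carroll L., Vogel W., Joins and Intersections,
Springer-Verlag, 1999.

\noindent 8. Brian\c con J., Description de ${\rm Hilb}^n\,\C\{x,y\}$,
Invent. Math. {\bf 41} (1977), 45--89.

\noindent 9. Iarrobino A., Deforming complete intersection Artin algebras,
Proc. Sympos. Pure Math. {\bf 40}, Part 1 (1983), 593--608.

\noindent 10. Huneke C., Swanson I., Integral Closure of Ideals, Rings,
and Modules, Cambridge University Press, 2006.

\noindent 11. Caviglia G., A theorem of Eakin and Sathaye and Green's
hyperplane restriction theorem, arXiv:math/0510397.

\noindent 12. Fulton W., Intersection Theory, Springer-Verlag, 1984.

\noindent 13. Arnold V.I., Gusein-Zade S.M., Varchenko A.N., Singularities
of Differentiable Maps, Vol.~I, Birkh\"auser, 1985.

\noindent 14. Eisenbud D., Green M., Harris J., Cayley--Bacharach theorems
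and conjectures, Bull. Amer. Math. Soc. {\bf 33} (1996), 295--324.

}

\end{document}
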